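\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Tight bounds for rainbow subdivisions of large cliques in properly edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuang and Wang gave the bound $O(t^2\log n\,(\log\log n)^6)$ on the average degree that forces a rainbow subdivision of $K_t$ in a properly edge-colored graph on $n$ vertices. We show that for large cliques the correct exponent of $\log\log n$ is $-1$. For $n^{\varepsilon}\le t\le\sqrt n$ we determine the threshold up to a constant factor: it is $\Theta_\varepsilon\big(t^2+t^2\log(n/t^2)/\log\log n\big)$. The same formula holds up to a factor $O(\log\log\log n)$ for all $(\log n)^{250}\le t\le\sqrt n$. The upper bounds use the entropy of random walks to find a fractional subdivision, which is then rounded with only a constant loss.
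\end{abstract}

\section{Introduction}\label{s1}
A basic task of extremal graph theory is to find the density at which a given structure must appear. When the edges carry colors, one may also ask that the structure repeat no color, in which case it is called \emph{rainbow}. An edge-coloring is \emph{proper} if edges with a common endpoint have different colors. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} began the systematic study of Tur\'an problems for rainbow subgraphs of properly edge-colored graphs.

\subsection{Rainbow cycles}
The hypercube, colored by directions, has logarithmic degree and no rainbow cycle \cite{KMSV}. After work of Das, Lee and Sudakov \cite{DLS}, Janzer \cite{J}, Tomon \cite{T}, Janzer and Sudakov \cite{JS}, and Kim, Lee, Liu and Tran \cite{KLLT}, it was shown by Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} that average degree $O(\log n\log\log n)$ forces a rainbow cycle. Lin \cite{L} recently gave a short proof. Whether the factor $\log\log n$ is needed remains open.

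\subsection{Rainbow subdivisions}
We write $TK_t$ for a subdivision of $K_t$, that is, $t$ branch vertices joined in pairs by internally disjoint paths. Mader \cite{M} proved that large average degree forces a $TK_t$. The right order is $t^2$, by Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS}. Jiang, Methuku and Yepremyan \cite{JMY} introduced the rainbow version for fixed $t$. Let $d^*(n,t)$ be the largest average degree of a properly edge-colored graph on $n$ vertices with no rainbow $TK_t$.

\begin{problem}\label{prob}
What is the order of magnitude of $d^*(n,t)$?
\end{problem}

For fixed $t$, the bound $e^{O(\sqrt{\log n})}$ of \cite{JMY} was lowered to $(\log n)^{53}$ by Jiang, Letzter, Methuku and Yepremyan \cite{JLMY}, to $(\log n)^{6+o(1)}$ by Tomon \cite{T}, and to $(\log n)^{2+o(1)}$ by Wang \cite{W}. The closest work to ours is that of Kuang and Wang \cite{KW}, who allow $t$ to grow with $n$ and give
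\begin{equation}\label{eq:KW}
d^*(n,t)=O\big(t^2\log n\,(\log\log n)^6\big),
\end{equation}
with paths of length $O(\log n\log\log n)$. We solve Problem \ref{prob} for cliques of polynomial order, and nearly solve it down to polylogarithmic order. Put
\[
\ell=\ell(n,t)=1+\frac{\log(n/t^2)}{\log\log n}.
\]

\begin{theorem}\label{main}
Let $n$ be sufficiently large and let $(\log n)^{250}\le t\le\sqrt n$.
\begin{itemize}
\item[(i)] If $t\ge n^\varepsilon$ for a fixed $\varepsilon>0$, then $d^*(n,t)=O_\varepsilon(t^2\ell)$.
\item[(ii)] In the whole range, $d^*(n,t)=O(t^2\ell\log\log\log n)$.
\item[(iii)] In the whole range, $d^*(n,t)=\Omega(t^2\ell)$.
\end{itemize}
The subdivisions found have paths of length $O_\varepsilon(\ell)$ in (i) and $O(\log n)$ in (ii).
\end{theorem}

\begin{corollary}
Fix $\varepsilon>0$ and let $t\le n^{1/2-\varepsilon}$. Then
\[
d^*(n,t)=\Theta_\varepsilon\Big(\frac{t^2\log n}{\log\log n}\Big)\ \text{ if }t\ge n^\varepsilon,\qquad
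d^*(n,t)=\frac{t^2\log n}{(\log\log n)^{1+o(1)}}\ \text{ if }t\ge(\log n)^{250}.
\]
\end{corollary}

So in this range \eqref{eq:KW} improves by a factor $(\log\log n)^{7-o(1)}$, and the threshold is smaller than $t^2\log n$. Two things are left open. We could not remove the factor $\log\log\log n$ when $t=n^{o(1)}$. Also, we prove nothing new for $t<(\log n)^{250}$, and in particular for rainbow cycles. The exponent $250$ is not optimized.

\medskip\noindent\textbf{Notation.}
Logarithms are natural, $n$ is sufficiently large, and $d(G)$ is the average degree of $G$. The color of an edge $xy$ is $\gamma(xy)$. A \emph{resource} is a vertex or a color of $G$; there are at most $n^2$ of them. A walk $W$ \emph{uses} the colors of its edges and the vertices that it enters, and $R(W)$ is the set of resources it uses. We write $D(\cdot\|\cdot)$ for relative entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. Pinsker's inequality bounds the total variation distance by $\sqrt{D/2}$. Throughout, $\delta=e^{-66}$.

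\section{Proof overview}\label{s2}
The upper bounds come from the next two lemmas. In both, $G$ is a properly edge-colored graph on $n$ vertices.

\begin{lemma}\label{poly}
If $n^\varepsilon\le t\le\sqrt n$ and $d(G)\ge C_\varepsilon t^2\ell$, with $C_\varepsilon$ large enough, then $G$ contains a rainbow $TK_t$ with paths of length $O_\varepsilon(\ell)$.
\end{lemma}

\begin{lemma}\label{general}
If $t\ge(\log n)^{250}$ and $d(G)\ge Ct^2\frac{\log n}{\log\log n}\log\log\log n$, with $C$ a large absolute constant, then $G$ contains a rainbow $TK_t$ with paths of length $O(\log n)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii) assuming these lemmas]
Part (i) is Lemma \ref{poly}, and it implies (ii) for $t\ge n^{1/4}$. For smaller $t$ we have $\ell\ge\log n/(2\log\log n)$, so Lemma \ref{general} applies.
\end{proof}

Part (iii) is proved in Section \ref{s6}. Both lemmas are proved in two steps.

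\medskip\noindent\textbf{STEP 1. ROUTING.}
We choose a distribution for the branch vertices and join each pair by a random rainbow walk, so that on average every resource is used with probability at most a small multiple of $t^{-2}$. The walks may gain about $\log\log n$ units of entropy per step, and this is the source of the denominator in $\ell$. For Lemma \ref{poly}, the branch vertices are neighbors of one vertex whose random walks meet (Section \ref{s4}). For Lemma \ref{general}, they are drawn from a weighted subgraph in which relative entropy contracts (Section \ref{s5}).

\medskip\noindent\textbf{STEP 2. ROUNDING.}
We turn the random walks into disjoint paths. A union bound would lose a factor equal to their length. The following notion lets us lose only a constant.

\begin{definition}
A random walk from a fixed vertex is \emph{$(M,\theta)$-diffuse} if it is produced in $M$ rounds, each appending at most two edges, and, conditionally on the earlier rounds, each round uses any given resource with probability at most $\theta$.
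\end{definition}

\begin{lemma}\label{link}
Let $(\log n)^{250}\le t\le\sqrt n$, $M\le\log^2n$, $\Xi\ge1$ and $\Xi\theta\le t^{-7/4}$. Let $\mu$ be a distribution on $V(G)$ with $\max\mu\le1/(10t)$. Suppose that for all distinct $a,a'$ in its support there is a random pair of walks $W,W'$, starting at $a$ and $a'$, which end at the same vertex and together repeat no color. Write $Q_{aa'}=R(W)\cup R(W')$, and assume the following.
\begin{itemize}
\item[(i)] The law of each of $W,W'$ is at most $\Xi$ times that of an $(M,\theta)$-diffuse walk.
\item[(ii)] Every resource $\rho$ satisfies $\sum_{a\ne a'}\mu(a)\mu(a')\PP[\rho\in Q_{aa'}]\le\delta/(8t^2)$.
\end{itemize}
Then $G$ contains a rainbow $TK_t$ with paths of length at most $4M$.
\end{lemma}

Several ingredients have predecessors. The rounding uses spread measures as in \cite{ALWZ}, and martingale weights in the style of Blikstad, Svensson, Vintan and Wajc \cite{BSVW}. Section \ref{s4} uses entropy increments of random walks \cite{KV} and dependent random choice \cite{FS}. The weighted subgraph of Section \ref{s5} is an entropy analogue of the maximal subgraphs in \cite{KS,T,W}. Sprinkling colors in rounds comes from \cite{T}, a division into $O(\log\log n)$ phases appears in \cite{ABSZZ}, and our way of shortening walks follows the proof of the transport inequality in \cite{OV}.

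\section{From random walks to disjoint paths: Rounding}\label{s3}
\begin{lemma}\label{round}
Let $N$ be large, $|\Omega|\le N$, $q\le(k\log N)^{-10}$ and $r\le\min\{N,q^{-16}\}$. Let $\mu_1,\dots,\mu_r$ be distributions on subsets $Q\subseteq\Omega$ of size at most $k$ such that
\[
\mu_j(Q\supseteq S)\le q^{|S|}\quad\text{for all $j$ and $S$},\qquad
\sum_j\mu_j(Q\ni\rho)\le\delta\quad\text{for all }\rho\in\Omega.
\]
Then there are pairwise disjoint sets $Q_1,\dots,Q_r$ with $\mu_j(Q_j)>0$.
\end{lemma}

\begin{proof}
Put $p=\sqrt q$. A \emph{test} is a triple $(\sigma,K,b)$, where $\sigma$ is a nonnegative weighting of pairs $(j,Q)$ with $Q\supseteq K$, such that $\sigma(Q\supseteq S)\le bp^{|S|}$ for every $S$ disjoint from $K$, including $S=\emptyset$. For such an $S$, its \emph{link} $(\sigma|_{Q\supseteq S},K\cup S,bp^{|S|})$ is again a test. Each $(\mu_j,\emptyset,1)$ is a test.

For each $\rho$, we split the weighting $\mu_j(Q)\one[\rho\in Q]$ into tests with $|K|\le32$ and $\sum b\le2\delta$. As long as possible, choose a maximal $K$ such that the remaining weight $b$ on $\{Q\supseteq K\}$ is at least $\delta p^{|K|}$, and split off that part. It is a test by maximality. Moreover $\delta p^{|K|}\le rq^{|K|}\le p^{2|K|-32}$, so $|K|\le32$. What is left at the end is a test with $K=\emptyset$ and $b=\delta$. We track these tests, the tests $(\mu_j,\emptyset,1)$, and all their nonzero links. This is $N^{O(k)}$ tests in all.

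We choose $Q_1,Q_2,\dots$ at random in turn. Let $m_i(S)$ be the probability that $Q_i$ meets $S$, given the earlier choices. For $K\subseteq Q$ put
\[
\xi_i^K(Q)=\one[Q_i\cap Q=\emptyset]\,\frac{1-m_i(K)}{1-m_i(Q)}
\]
if $Q_1,\dots,Q_i$ all miss $K$, and $\xi_i^K(Q)=1$ otherwise. This has conditional mean $1$. So $Y_s^K(Q)=\prod_{i\le s}\xi_i^K(Q)$ is a martingale, and so, for every test, is
\[
Z_s=\sum_{j,Q}\sigma(j,Q)\,Y^K_{\min\{s,j-1\}}(Q),\qquad\text{with }Z_0\le b.
\]
We draw $Q_i$ with probability proportional to $\mu_i(Q)Y^\emptyset_{i-1}(Q)$, so it misses all earlier sets. We halt, freezing all martingales and setting all later $m_i$ to zero, as soon as some test has $|Z_s-Z_0|>b/2$. Until then $Z_s\le3b/2$ for every test, and the normalizing constants are at least $1/2$. It suffices to show that the process is unlikely to halt.

First we check by induction on $i$ that
\begin{equation}\label{eq:hazard}
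m_i(\rho)\le25p\qquad\text{and}\qquad\sum_{j\le i}m_j(\rho)\le1\qquad\text{for all }\rho.
\end{equation}
Suppose this holds up to time $s$. If $K\subseteq K'\subseteq Q$ and $Q_1,\dots,Q_s$ miss $K$, then
\begin{equation}\label{eq:compare}
Y_s^K(Q)\le e^{2|K'\setminus K|}\,Y_s^{K'}(Q).
\end{equation}
Indeed, either the left side is zero, or the ratio of the two products is $\prod_{i\le s}\frac{1-m_i(K)}{1-m_i(K')}\le\exp\big(2\sum_{i\le s}m_i(K'\setminus K)\big)$. Now let $i=s+1$. Applying \eqref{eq:compare} to the link of $(\mu_i,\emptyset,1)$ at $\rho$ gives $m_i(\rho)\le2e^2\cdot3p/2\le25p$. Applying it to the tests into which we split the weighting of $\rho$ gives $\sum_{j\le i}m_j(\rho)\le2e^{64}\cdot3\delta\le1$. This proves \eqref{eq:hazard}.

Fix a test and let $\Delta_i=Z_i-Z_{i-1}$. If $\Delta_i\neq0$, then $Q_1,\dots,Q_i$ miss $K$. The terms that drop to zero have $Q\ni\rho$ for some $\rho\in Q_i$, so by \eqref{eq:compare} their total is at most $ke^2\cdot3bp/2$. The other terms grow by a factor at most $1+50kp$. Hence $|\Delta_i|\le75kpb$.

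Next, $\xi_i^K(Q)$ is either $0$ or at least $1$, so the conditional mean of $|\xi_i^K(Q)-1|$ is at most $2m_i(Q)$. Condition on the process up to a stopping time $\tau$ at which it has not halted. Since $m_i$ is determined before step $i$ and $\sum_im_i(Q)\le k$, the martingale property gives
\[
\EE\sum_{i>\tau}|\Delta_i|\le2\sum_{j,Q}\sigma(j,Q)\,\EE\Big[Y^K_{j-1}(Q)\sum_{\tau<i<j}m_i(Q)\Big]\le2kZ_\tau\le3kb.
\]
Thus $\EE\sum_{i>\tau}\Delta_i^2\le225k^2pb^2$. By Kolmogorov's maximal inequality, $Z$ ever moves by $30k\sqrt p\,b$ from $Z_\tau$ with conditional probability at most $1/4$. When it first does so, it has moved by at most $60k\sqrt p\,b$. A deviation of more than $b/2$ needs at least $\lfloor1/(120k\sqrt p)\rfloor$ such moves in succession, so it has probability $\exp(-\Omega(k\log^2N))$. A union bound over the tests finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{link}]
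Let $S$ be a set of resources with $1\le|S|\le8M$, and put $u=\lceil|S|/8\rceil$. A round uses at most four resources. So if $S\subseteq Q_{aa'}$, then one of the two walks uses an element of $S$ in at least $u$ rounds. By (i),
\begin{equation}\label{eq:spread}
\PP[S\subseteq Q_{aa'}]\le2\Xi(M|S|\theta)^u\le t^{-3u/2}.
\end{equation}
For larger $S$ the probability is zero.

Sample $a_1,\dots,a_{2t}$ independently from $\mu$. The expected number of equal pairs is at most $t/5$, so with probability at least $4/5$ there are $t$ distinct values. Fix $\rho$, and give a pair $i<j$ the load $\PP[\rho\in Q_{a_ia_j}]\le t^{-3/2}$, or zero if $a_i=a_j$. Split the pairs into $2t-1$ perfect matchings. Within a matching the loads are independent, and their sum has mean at most $\delta/(8t)$. By the Chernoff bound, the sum exceeds $\delta/(4t)$ with probability at most $\exp(-\delta\sqrt t/24)$. So we can fix $t$ distinct branch vertices for which every resource has total load at most $\delta/2$.

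By \eqref{eq:spread}, each $Q_{aa'}$ contains a branch vertex with probability at most $t^{-1/2}$. Condition each on containing none. Then Lemma \ref{round} applies with $N=n^2$, $k=8M$, $r=\binom t2$ and $q=t^{-1/8}$. It gives pairs of walks that use disjoint sets of resources. Each pair contains a rainbow path between its two branch vertices, and these paths form a rainbow $TK_t$.
\end{proof}

\section{Cliques of polynomial order: Walks that meet}\label{s4}
Here we prove Lemma \ref{poly}. Let $d=d(G)/2$ and pass to a subgraph of minimum degree at least $d$. Let $V_0,V_1,\dots$ be the stationary simple random walk on it, which is reversible. For $j\ge2$ put
\[
h_j=I(V_1;V_j\mid V_0)=I(V_0;V_{j-1})-I(V_0;V_j).
\]
By data processing $h_j$ is nonincreasing, and $\sum_jh_j\le I(V_0;V_1)\le\log(n/d)$. So $h_j\le\frac1{100}\log\log n$ for $j\ge m_0:=\lceil100\ell\rceil+1$. Some $j\in[m_0,e^{50/\varepsilon}m_0]$ has $jh_j\le\frac1{100}\log d$, since otherwise $\sum_jh_j>\log n$. Hence we can fix $m=O_\varepsilon(\ell)$ with
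\begin{equation}\label{eq:m}
h_m\le\tfrac1{100}\log\log n\qquad\text{and}\qquad mh_m\le\tfrac1{100}\log d.
\end{equation}

Let $U=V_{2m+1}$ and $\kappa=(\log n)^{1/10}$. Consider the following conditions, in which each conditional probability is evaluated at the observed values:
\begin{itemize}
\item[(a)] $\PP[V_{i+1}\mid V_i,U]\le d^{-1/2}$ for $1\le i\le m$;
\item[(b)] $\PP[V_i\mid V_{i+1},V_1]\le d^{-1/2}$ for $m<i\le2m$;
\item[(c)] $\PP[U\mid V_1]\le\kappa\,\PP[U\mid V_0]$.
\end{itemize}
A log-likelihood ratio $\xi$ satisfies $\EE e^{-\xi}\le1$. So its negative part has mean at most $1$, and $\PP[\xi>z]\le(\EE\xi+1)/z$ for $z>0$. If (a) fails at $i$, then $\log(\PP[V_{i+1}\mid V_i,U]/\PP[V_{i+1}\mid V_i])>\frac12\log d$, while this quantity has mean $h_{2m+1-i}\le h_m$. By reversibility the same argument applies to (b), with mean $h_i\le h_m$. For (c) the mean is $h_{2m+1}\le h_m$. By \eqref{eq:m} and $m=o(\log d)$, some condition fails with probability at most
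\[
\frac{4m(h_m+1)}{\log d}+\frac{h_m+1}{\log\kappa}\le\frac14.
\]

Fix a value $x$ of $V_0$ for which this bound holds, and let $\nu_0$ be the law of $U$ given $V_0=x$. There is a set $A_0$ of at least $d/2$ neighbors $a$ of $x$ such that, given $V_1=a$, all conditions hold with probability at least $1/2$. For $a\in A_0$, let $P_a$ be the law of the walk $(V_1,\dots,V_{2m+1})$ from $a$ conditioned on (a)--(c), and let $K_a$ be the law of its endpoint. For every vertex $u$ and color $c$,
\begin{equation}\label{eq:bridge}
K_a(u)\le2\kappa\nu_0(u),\qquad P_a(\text{the walk ends at $u$ and uses $c$})\le4m\kappa d^{-1/2}\nu_0(u).
\end{equation}
The first bound follows from (c). For the second, condition the original walk on $V_1=a$ and $U=u$. If $i\le m$, condition also on $V_i$. At most one choice of $V_{i+1}$ gives the color $c$, and it has probability at most $d^{-1/2}$ if it satisfies (a). If $i>m$, condition on $V_{i+1}$ and use (b) instead. Summing over $i$ and using (c) gives the bound.

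All sums over $u$ below run over the support of $\nu_0$. We shrink $A_0$ twice.

\begin{claim}\label{c1}
There is $A_1\subseteq A_0$ with $|A_1|\ge dn^{-o(1)}$ such that all distinct $a,a'\in A_1$ satisfy $\sum_uK_a(u)K_{a'}(u)/\nu_0(u)\ge e^{-2\sqrt{\log n}}$.
\end{claim}
\begin{proof}
Sample $u_1,\dots,u_k$ independently from $\nu_0$, where $k=\lceil\sqrt{\log n}\rceil$. Given these, keep each $a\in A_0$ independently with probability $\prod_iK_a(u_i)/(2\kappa\nu_0(u_i))$. Each vertex is kept with probability $(2\kappa)^{-k}=n^{-o(1)}$. A pair violating the inequality is kept with probability at most $n^{-2}$. Delete one vertex from each such pair.
\end{proof}

For nonempty $A\subseteq A_1$, let $\nu_A$ be the average of $K_a$ over $a\in A$. Put $\beta=(\log n)^{-4/5}$ and choose $A_2\subseteq A_1$ maximizing $D(\nu_A\|\nu_0)+\beta\log|A|$. Since $0\le D(\nu_A\|\nu_0)\le\log(2\kappa)$, we have $|A_2|\ge|A_1|(2\kappa)^{-1/\beta}\ge dn^{-o(1)}$. Define
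\[
\nu=\nu_{A_2},\qquad\phi=\frac1{\nu+\nu_0},\qquad\sigma(a,a')=\sum_uK_a(u)K_{a'}(u)\phi(u).
\]
Then $K_a\phi\le2\kappa$. By Claim \ref{c1}, $\sigma(a,a')\ge e^{-3\sqrt{\log n}}$ for all distinct $a,a'\in A_2$.

\begin{claim}\label{c2}
There is $A_3\subseteq A_2$ with $|A_3|\ge|A_2|/3$ such that, for each $a\in A_3$, the proportion of $a'\in A_2$ with $\sigma(a,a')<1/8$ is $\exp(-\Omega((\log n)^{3/5}))$.
\end{claim}
\begin{proof}
The quantity $\sum_uK_a\nu\phi$ is at most $1$. Its average over $a\in A_2$ is $\sum_u\nu^2/(\nu+\nu_0)\ge1/2$, by Cauchy--Schwarz. So it is at least $1/4$ on a set $A_3$ of the required size. Fix $a\in A_3$, let $B=\{a'\in A_2:\sigma(a,a')<1/8\}$, and put $b=|B|/|A_2|<1$. Suppose $b>0$. Comparing $A_2$ with $B$ and with $A_2\setminus B$, and averaging with weights $b$ and $1-b$, gives
\[
bD(\nu_B\|\nu)+(1-b)D(\nu_{A_2\setminus B}\|\nu)\le\beta\Big(b\log\frac1b+(1-b)\log\frac1{1-b}\Big)\le\beta b\log\frac eb.
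\]
On the other hand, the means of $K_a\phi$ under $\nu$ and $\nu_B$ differ by at least $1/8$. Pinsker's inequality gives $D(\nu_B\|\nu)\ge1/(128\kappa^2)$. Hence $\log(e/b)\ge1/(128\kappa^2\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
Let $\mu$ be uniform on $A_3$, so $\max\mu\le1/(10t)$. For distinct $a,a'\in A_3$, choose a pair of walks $W,W'$ with a common endpoint $u$ with probability
\[
P_a(W)P_{a'}(W')\phi(u)/\sigma(a,a').
\]
The law of $W$ is $P_a(W)K_{a'}(u)\phi(u)/\sigma(a,a')$. This is at most $\Xi_0=4\kappa e^{3\sqrt{\log n}}$ times the law of the simple random walk from $a$, which is $(2m,1/d)$-diffuse. So $W$ repeats a color with probability at most $4m^2\Xi_0/d=o(1)$, and likewise for $W'$. By \eqref{eq:bridge} and $\phi\nu_0\le1$, the two walks share a color with probability at most $8m^2\kappa d^{-1/2}/\sigma(a,a')=o(1)$.

Fix $a$ and a resource $\rho$, and average $\PP[\rho\in R(W)]$ over $a'\sim\mu$. We have $\sum_{a'}\mu(a')K_{a'}\phi\le3\nu\phi\le3$. So the vertices $a'$ with $\sigma(a,a')\ge1/8$ contribute at most $24P_a(\rho\in R(W))\le96m/d$. By Claim \ref{c2}, the others contribute at most $\exp(-\Omega((\log n)^{3/5}))\,\Xi_0\cdot2m/d=o(m/d)$. The same bounds hold for $W'$.

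Finally, condition each pair of walks on repeating no color, which at most doubles all probabilities. Lemma \ref{link} applies with $M=2m$, $\theta=1/d$ and $\Xi=2\Xi_0$, because $400m/d\le\delta/(8t^2)$ when $C_\varepsilon$ is large.
\end{proof}

\section{Cliques of smaller order: Entropy contraction}\label{s5}
Here we prove Lemma \ref{general}. Let $d=\lfloor d(G)/4\rfloor$, so that $n\ge d\ge t^2\ge(\log n)^{500}$. Take a bipartite subgraph of minimum degree at least $d$, and let $X$ be its larger side. Keep exactly $d$ edges at each vertex of $X$. Split each vertex of the other side into as few copies as possible, each of degree at most $d$. This gives a properly colored bipartite graph $G'$ with sides $X,Y$, where $|Y|\le2|X|$. Walks in $G'$ project to walks in $G$, and the neighbors of any $x\in X$ project to distinct vertices. Put
\[
\lambda=\tfrac1{10}\log\log n,\qquad\Lambda=3\log\log n,\qquad\alpha=\frac{\lambda}{4\log n}.
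\]

\subsection{An extremal weighting}
For a distribution $\mu$ on $X$, a function $\nu\colon Y\to[0,\infty)$ and a set $L\subseteq E(G')$, define
\[
\Phi(\mu,\nu,L)=\sum_{xy\in L}\frac{\mu(x)}d\log\frac{\mu(x)}{\nu(y)}+\lambda\sum_{xy\in E(G')\setminus L}\frac{\mu(x)}d+\sum_y\nu(y)-\alpha\sum_x\mu(x)\log\mu(x),
\]
where terms with $\mu(x)=0$ vanish. For given $\mu$ and $L$, the best choice is $\nu(y)=\sum_{x:xy\in L}\mu(x)/d$, and the resulting value is continuous in $\mu$. So $\Phi$ attains a minimum $\Phi_0$. Taking $\mu$ uniform, $\nu\equiv1/|X|$ and $L=E(G')$ shows that $\Phi_0\le2+\lambda/4\le\lambda/2$.

Fix a minimizer $(\mu,\nu,L)$ and discard the vertices with $\mu(x)=0$. For $xy\in L$ write
\[
\pi(xy)=\mu(x)/d,\qquad s(xy)=\log(\mu(x)/\nu(y)).
\]
A \emph{density} is a function $f\ge0$ on $X$ with $\sum\mu f=1$, and $\Ent f=\sum\mu f\log f$. In sums over edges $xy$ we omit the arguments, so $f$ means $f(x)$ and $g$ means $g(y)$.

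\begin{lemma}\label{extremal}
The following hold.
\begin{itemize}
\item[(i)] We have $s\le\lambda$ on $L$, and $\sum_L\pi e^{-s}\le1$.
\item[(ii)] For every density $f$, every $g\colon Y\to[0,\infty)$ and every $L'\subseteq L$,
\[
\alpha\Ent f\le\sum_{L'}\pi f\log\frac fg+\sum_{L\setminus L'}\pi f(\lambda-s)+\sum_Y\nu g-\sum_L\pi f.
\]
\item[(iii)] Either $\max\mu\le1/d$, or $G$ contains a rainbow $TK_t$ with paths of length $4$.
\end{itemize}
\end{lemma}
\begin{proof}
Removing an edge with $s>\lambda$ from $L$ would decrease $\Phi$. Also $\sum_L\pi e^{-s}=\sum_{xy\in L}\nu(y)/d\le1$. This proves (i).

Let $o(x)$ be the proportion of edges at $x$ that lie outside $L$. Differentiating $\Phi$ in $\mu$ shows that
\begin{equation}\label{eq:first}
\frac1d\sum_{y:xy\in L}(s(xy)+1)+\lambda\,o(x)-\alpha\log\mu(x)
\end{equation}
does not depend on $x$. Its mean under $\mu$ is $\Phi_0$, so it equals $\Phi_0$ for every $x$. Now expand the inequality $\Phi(f\mu,g\nu,L')\ge\Phi_0$, writing $\Phi_0$ as the mean of \eqref{eq:first} under $f\mu$. This gives (ii).

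For (iii), suppose $\mu(x_0)=\max\mu>1/d$. Since $\nu\le\mu(x_0)$, we have $s\ge0$ at $x_0$. Then \eqref{eq:first} gives $o(x_0)\le1/2$, so the set $B=\{y:x_0y\in L\}$ has size at least $d/2$. Let $S=\{x:\mu(x)\ge e^{-\lambda}\mu(x_0)/2\}$, which has size at most $2e^\lambda d$. Each $y\in B$ has $\nu(y)\ge e^{-\lambda}\mu(x_0)$ by (i), and at most half of $\nu(y)$ comes from outside $S$. So $y$ has at least $e^{-\lambda}d/2\ge p|S|$ neighbors in $S$, where $p=e^{-2\lambda}/4$.

Call an ordered pair in $B$ \emph{poor} if it has fewer than $p^2|S|/200$ common neighbors in $S$. Let $U$ be the set of neighbors in $B$ of a uniformly random vertex of $S$, and let $U$ contain $z$ poor pairs. Then $\EE[|U|^2-100z]\ge p^2|B|^2/2$. So we can fix $U$ with $|U|\ge p|B|/2$ and $z\le|U|^2/100$. Both $|U|$ and $p^2|S|$ are $\Omega(e^{-5\lambda}d)$, and $e^{-5\lambda}d/t^2\to\infty$.

Choose $t$ branch vertices in $U$, each forming a poor pair with at most $|U|/50$ vertices of $U$. Join them greedily in pairs, each time through an unused vertex of $U$ that forms a poor pair with neither end, and two unused common neighbors in $S$. Only $O(t^2)$ resources are ever used, and each excludes at most two common neighbors. So we can keep all colors distinct.
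\end{proof}

From now on we assume $\max\mu\le1/d$.

\subsection{One round of sprinkling}
Call $L_0\subseteq L$ \emph{admissible} if $s\ge\lambda-\Lambda$ on $L_0$ and, for every $y$, the sum $\nu_0(y)=\sum_{x:xy\in L_0}\pi(xy)$ is either zero or at least $\nu(y)/2$. Fix such a set. Let $A$ contain each color independently with probability $\eta=(\log n)^{-10}$. Put $\hat\pi=\pi/\eta$ on the edges of $L_0$ with color in $A$, and $\hat\pi=0$ elsewhere. Let $\hat\nu(y)=\sum_x\hat\pi(xy)$. By Lemma \ref{extremal}(i),
\begin{equation}\label{eq:theta}
\hat\pi(xy)\le\theta_0\nu_0(y),\qquad\text{where }\theta_0=2e^\lambda/(\eta d).
\end{equation}
The coloring is proper, so the Chernoff bound shows that, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:typical}
\sum_y\hat\pi(xy)\le2\mu(x)\quad\text{and}\quad\hat\nu(y)\ge(1-\log^{-3}n)\nu_0(y)\qquad\text{for all }x,y.
\end{equation}
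If \eqref{eq:typical} fails, we reset $\hat\pi$ to zero. Vertices with $\hat\nu(y)=0$ are omitted from sums involving $\hat\pi$.

Suppose the position of a walker has law $f\mu$. In a \emph{round with $L_0$}, the walker at $x$ proposes $y$ with probability $\hat\pi(xy)/(2\mu(x))$, and then $x'$ with probability $\hat\pi(x'y)/\hat\nu(y)$. It traverses $xyx'$ with probability $(1-f(x')/f(x))_+$. In all other cases it stays at $x$. Thus, given $A$, it traverses $xyx'$ with total probability
\[
\kappa(x,y,x')\,(f(x)-f(x'))_+,\qquad\text{where }\kappa(x,y,x')=\frac{\hat\pi(xy)\hat\pi(x'y)}{2\hat\nu(y)}.
\]
Put $\hat g(y)=\sum_x\hat\pi(xy)f(x)/\hat\nu(y)$ and $\Gamma=\sum\hat\pi f\log(f/\hat g)\ge0$. The new position has density
\begin{equation}\label{eq:update}
f^+(x)=f(x)+\sum_y\frac{\hat\pi(xy)}{2\mu(x)}\big(\hat g(y)-f(x)\big).
\end{equation}
We would get the same $f^+$ by accepting every proposal. The purpose of the rejections is to shorten the walk.

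\begin{lemma}\label{gain}
Let $f$ be a random density, independent of $A$, with $\EE f\equiv1$. Then $\EE f^+\equiv1$, $\Ent f^+\le\Ent f-\Gamma/2$, and
\[
\EE\Gamma\ge\alpha\,\EE\Ent f-\Lambda\,\pi(L\setminus L_0)-\log^{-2}n.
\]
\end{lemma}
\begin{proof}
The map \eqref{eq:update} is linear and fixes constants, which gives the first statement. It expresses $f^+(x)$ as a convex combination, so the convexity of $z\log z$ gives the second.

For the third, fix $f$ and let $g(y)=\sum_{x:xy\in L_0}\pi(xy)f(x)/\nu_0(y)$, with $g(y)=0$ if $\nu_0(y)=0$. Using $\hat\pi$ before any reset, put
\[
F(y)=\sum_x\hat\pi(xy)f(x),\qquad\Gamma'=\sum\hat\pi f\log(f\nu_0/F).
\]
If \eqref{eq:typical} holds, then $\Gamma\ge\Gamma'-4\log^{-3}n$. In every case $\Gamma'\le\eta^{-1}\log(de^\Lambda)$, because $f\nu_0/F\le\nu/\pi=de^{-s}$ on the edges that contribute. Given $\gamma(xy)\in A$, the mean of $F(y)/\nu_0(y)$ is at most $g(y)+\theta_0f(x)$. By Jensen's inequality,
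\[
\EE_A\Gamma'\ge\sum_{L_0}\pi f\log\frac f{g+\theta_0f}\ge\sum_{L_0}\pi f\min\Big\{\log\frac fg,\Lambda\Big\}-\theta_0e^\Lambda.
\]
Apply Lemma \ref{extremal}(ii) with this $g$ and $L'=\{xy\in L_0:f(x)\le e^\Lambda g(y)\}$. Since $\lambda-s\le\Lambda$ on $L_0$, we obtain
\[
\EE_A\Gamma\ge\alpha\Ent f-\sum_{L\setminus L_0}\pi f(\lambda-s)-\Big(\sum_Y\nu g-\sum_L\pi f\Big)-5\log^{-3}n.
\]
Now average over $f$. We have $\EE g\le1$ and $\sum_Y\nu=\pi(L)$, so the bracket has mean at most zero. Finally, $\lambda-s\le\Lambda+e^{\lambda-\Lambda-s}$. By Lemma \ref{extremal}(i), the remaining sum has mean at most $\Lambda\pi(L\setminus L_0)+e^{\lambda-\Lambda}$, and $e^{\lambda-\Lambda}=(\log n)^{-2.9}$.
\end{proof}

\subsection{Mixing at low cost}
Put
\[
J=\lceil\log_2(10^8\log n)\rceil,\qquad m=\lceil4/\alpha\rceil,\qquad M=Jm=O(\log n).
\]
A \emph{schedule} is a sequence $L_0,\dots,L_{J-1}$ of admissible sets. To run it from a vertex $a$, start with the density $f_0=\one_a/\mu(a)$. In phase $i=0,\dots,J-1$, perform $m$ rounds with $L_i$, using a fresh sample of colors in each round. Let $f_j$ be the density of the position after $j$ rounds, given $a$ and the samples. If $a\sim\mu$, then $\EE f_0\equiv1$, so Lemma \ref{gain} applies to every round.

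\begin{lemma}\label{cheap}
Let $w\colon L\to[0,\infty)$ satisfy $\sum_L\pi w\le1$. There is a schedule such that, for $a\sim\mu$, we have $\EE\Ent f_M\le10^{-8}$, and the expected total $w$-weight of the edges traversed is $O(\alpha^{-1}\log\log\log n)$.
\end{lemma}
\begin{proof}
Let $D_i=2^{-i}\log n$. To form $L_i$, first delete from $L$ the edges with $w>16\Lambda/(\alpha D_i)$ or $s<\lambda-\Lambda$. Then delete all edges at each $y$ that has lost more than half of $\nu(y)$. The second step at most doubles the deleted $\pi$-weight. By Markov's inequality and Lemma \ref{extremal}(i),
\[
\pi(L\setminus L_i)\le\frac{\alpha D_i}{8\Lambda}+2e^{\lambda-\Lambda}.
\]
So in phase $i$, as long as $\EE\Ent f\ge D_i/2$, Lemma \ref{gain} gives $\EE\Gamma\ge\alpha D_i/4$, and the round decreases $\EE\Ent f$ by at least $\alpha D_i/8$. The entropy never increases, and $\EE\Ent f_0\le\log n$. By induction, $\EE\Ent f\le D_i$ at the start of phase $i$, and $\EE\Ent f_M\le D_J\le10^{-8}$. It also follows that the sum of $\EE\Gamma$ over phase $i$ is at most $2D_i$.

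Since $\kappa$ is symmetric in $x$ and $x'$, the expected weight traversed in one round of phase $i$ is
\begin{equation}\label{eq:cost}
\EE\sum_{x,y,x'}\kappa(x,y,x')\,|f(x)-f(x')|\,w(xy).
\end{equation}
We split the sum at $w(xy)=b_i:=1/(\alpha D_iJ^2)$. Recall that $f$ is independent of the current sample, that $\EE f\equiv1$, and that $\EE\hat\pi\le\pi$.

For the terms with $w>b_i$, use $|f(x)-f(x')|\le f(x)+f(x')$. They contribute at most $\sum_{L_i}\pi w\one[w>b_i]$. An edge appears in this sum only in the phases with $J^{-2}<\alpha D_iw\le16\Lambda$, and there are $O(\log(\Lambda J^2))=O(\log\log\log n)$ such phases. So these terms contribute $O(m\log\log\log n)$ over the whole walk.

For the terms with $w\le b_i$, put $\tau=\alpha D_iJ$ and use
\[
|f(x)-f(x')|\,w\le\frac1\tau\Big(\sqrt{f(x)}-\sqrt{f(x')}\Big)^2+\frac\tau2w^2\big(f(x)+f(x')\big).
\]
The inequality $(\sqrt u-\sqrt v)^2\le u\log(u/v)-u+v$ gives
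\[
\sum_{x,y,x'}\kappa(x,y,x')\Big(\sqrt{f(x)}-\sqrt{f(x')}\Big)^2\le\sum\hat\pi\Big(\sqrt f-\sqrt{\hat g}\Big)^2\le\Gamma.
\]
So these terms contribute at most $\EE\Gamma/\tau+\tau b_i/2$ to \eqref{eq:cost}. This sums to at most $2/(\alpha J)+m/(2J)$ over one phase, and to $O(1/\alpha)$ over the whole walk.
\end{proof}

\begin{proof}[Proof of Lemma \ref{general}]
Let $z$ be any distribution on the resources of $G$. Put
\[
w(xy)=\tfrac d3\big(z(x)+z(y)+z(\gamma(xy))\big),
\]
where $y$ is identified with its projection. Since $\max\mu\le1/d$ and the coloring is proper, $\sum_L\pi w\le1$. The walk $W$ given by Lemma \ref{cheap} therefore satisfies $\sum_\rho z(\rho)\PP[\rho\in R(W)]=O(\log\log\log n/(\alpha d))$. There are finitely many schedules. By the minimax theorem, there is a random schedule, independent of $a\sim\mu$, such that $\EE\Ent f_M\le10^{-8}$ and
\begin{equation}\label{eq:load}
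\PP[\rho\in R(W)]=O\Big(\frac{\log\log\log n}{\alpha d}\Big)\qquad\text{for every resource }\rho.
\end{equation}

Let $\omega$ consist of this schedule and the $M$ color samples. By \eqref{eq:theta} and \eqref{eq:typical}, for all $a$ and $\omega$ the walk is $(M,\theta)$-diffuse with $\theta=\log^{11}n/d$. This remains true after averaging over $\omega$. Call $a$ \emph{good} if the total variation distance between $f_M\mu$ and $\mu$, averaged over $\omega$, is at most $1/10$. By Pinsker's and Markov's inequalities, the good vertices have $\mu$-measure at least $1/2$. Let $\mu'\le2\mu$ be $\mu$ conditioned on them.

For distinct good $a,a'$, take independent copies $\omega,\omega'$. Given these, couple the walk $W$ from $a$ under $\omega$ and the walk $W'$ from $a'$ under $\omega'$ so that their endpoints agree as often as possible. They agree with probability at least $4/5$. Each walk repeats a color with probability at most $2M^2\theta=o(1)$. The walk $W$ is independent of $\omega'$, and all colors of $W'$ lie in the samples of $\omega'$. So the two walks share a color with probability at most $2M\cdot M\eta=o(1)$.

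Condition on the event that the endpoints agree and no color is repeated, which has probability at least $1/2$. Then Lemma \ref{link} applies to $\mu'$ with $\Xi=2$. Its condition (ii) follows from \eqref{eq:load} when $C$ is large.
\end{proof}

\section{The lower bound: Sparse blow-ups}\label{s6}
We prove Theorem \ref{main}(iii). Put
\[
s=\lfloor t^2/1000\rfloor,\qquad g=\Big\lfloor\frac{\log(n/t^2)}{200\log\log n}\Big\rfloor.
\]
It suffices to find an example with at most $n$ vertices and minimum degree $\Omega(s(g+1))$, since we may then take disjoint copies and add isolated vertices. If $g=0$, take $K_s$ with a proper coloring using at most $s<\binom t2$ colors. So assume $g\ge1$, and let $k=\lceil\log^4n\rceil$. We call the elements of $[k^4]$ \emph{labels}.

\begin{claim}\label{sets}
There are $k$-element sets of labels $S_1,\dots,S_s$ with the following properties.
\begin{itemize}
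\item[(i)] Every label lies in at least $s/(2k^3)$ and at most $2s/k^3$ of the sets.
\item[(ii)] For every set $I$ of at most $20k^2$ labels, at most $k^3$ indices $z$ have $|S_z\cap I|>\log n$.
\end{itemize}
\end{claim}
\begin{proof}
Choose the sets independently and uniformly. Then (i) holds with high probability by the Chernoff bound. For fixed $I$ and $z$, we have $\PP[|S_z\cap I|>\log n]\le(20/k)^{\log n}\le n^{-2}$. So (ii) fails with probability at most $(k^4+1)^{20k^2}(s/n^2)^{k^3}=o(1)$.
\end{proof}

Let $\Delta=gk^6\le\log^{26}n$. By a theorem of Erd\H{o}s and Sachs \cite{ES}, there is a $\Delta$-regular graph $B$ of girth at least $6g$ with at most $\Delta^{6g}\le n/t^2$ vertices. At each vertex $v$ of $B$, give every incident edge $e$ a label $l_v(e)$, using each label exactly $gk^2$ times. Define $G$ on $V(B)\times[s]$ by joining $(v,z)$ to $(v',z')$ when
\[
e=vv'\in E(B),\qquad l_v(e)\in S_z,\qquad l_{v'}(e)\in S_{z'}.
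\]
By Claim \ref{sets}(i), all degrees lie between $gs/2$ and $2gs$. By Vizing's theorem, $G$ has a proper coloring with at most $2gs+1$ colors.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Suppose that $G$ contains a rainbow $TK_t$. It has at most $2gs+1$ edges. So at most $2s$ of its paths are \emph{long}, meaning longer than $g$; call the others \emph{short}. Some branch vertex is an end of at most $4s/t$ long paths. Hence there is a set $T$ of at least $t/2$ branch vertices whose projections to $B$ lie within distance $g$ of one vertex. All short paths between vertices of $T$ project into the ball of radius $2g$ around that vertex, and this ball induces a tree $\mathcal T$.

Choose $v\in V(\mathcal T)$ such that at most half of $T$ lies over any component of $\mathcal T-v$. Let $T_0$ be the part of $T$ over $v$, and put $\tau=|T_0|$. At most $3s$ paths of the subdivision are long or have an internal vertex over $v$; call these \emph{exceptional}. If $\tau\le|T|/4$, then at least $\frac3{32}|T|^2>3s$ pairs of $T$ lie over different components of $\mathcal T-v$. All their paths are exceptional, which is impossible. So $\tau\ge t/8$.

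Identify $T_0$ with a subset of $[s]$. Let $I$ be the set of labels that lie in $S_z$ for at least $\tau/(20k)$ indices $z\in T_0$, so $|I|\le20k^2$. By Claim \ref{sets}(ii), deleting at most $k^3=o(\tau)$ indices leaves a set $T_1$ on which $|S_z\cap I|\le\log n$. Let $n_i$ be the number of $z\in T_1$ with $i\in S_z$, and call the label $i$ \emph{popular} if $n_i\ge\tau/(20\log n)$. Popular labels lie in $I$, and $\sum_{i\in I}n_i\le\tau\log n$. So there are at most $20\log^2n$ of them. The number of pairs in $T_1$ that share an unpopular label is at most
\[
\frac12\sum_{i\text{ unpopular}}n_i^2\le\frac12\Big(\frac\tau{20k}\cdot k\tau+\frac\tau{20\log n}\cdot\tau\log n\Big)=\frac{\tau^2}{20}.
\]
Thus at least $\tau^2/3\ge t^2/192$ pairs in $T_1$ share no unpopular label.

Consider such a pair whose path is not exceptional. The interior of the path projects into a single component of $\mathcal T-v$. So its first and last edges project to the same edge $e=vv'$. The label $l_v(e)$ is shared by the pair, and is therefore popular. The path has an internal vertex $(v',z')$ with $l_{v'}(e)\in S_{z'}$. Over all edges $e$ with a popular label at $v$, the number of such vertices is at most
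\[
20\log^2n\cdot gk^2\cdot\frac{2s}{k^3}\le s.
\]
The paths are internally disjoint, so $t^2/192\le3s+s\le t^2/250$, a contradiction.
\end{proof}

\end{document}
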